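\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eee}{\varepsilon}
\newcommand{\past}[1]{\|#1\|_{\mathrm{past}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The sharp cost of approximation by Caputo-stationary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functions with vanishing Caputo derivative on $[0,\infty)$ are known to be dense in $C^k([0,1])$. We determine, up to a constant factor, how large they must be in the past in order to approximate the unit ball of $W^{k+r,\infty}$ within $\eee$. The answer is $\eee^{1+k/r}\exp(c_1\eee^{-1/r}-c_2\eee^{-1/(3r)})$, for every noninteger order of differentiation and every prescribed initial point. The constants $c_1$ and $c_2$ are explicit and do not depend on the order. They involve the Favard constant and the first zero of the Airy function.
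\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Caputo derivative of a function at a given time depends on all its values since an initial time $a$. Because of this memory, the equation $D^s_au=0$ on $[0,\infty)$ has a great many solutions. Bucur \cite{Buc} proved that, for $s\in(0,1)$, each $f\in C^k([0,1])$ lies within any given distance $\eee$ of a solution, for a suitable $a<0$. Carbotti, Dipierro and Valdinoci extended this to all noninteger orders \cite{CDV}, and then to combinations of local and fractional operators \cite{CDVb}. These proofs follow the method introduced by Dipierro, Savin and Valdinoci \cite{DSV} for the fractional Laplacian. The initial point that they produce depends on $f$ and $\eee$, and they do not estimate the size of the solution before time $0$. This size is the \emph{cost} of the approximation.

More is known for the fractional Laplacian. Ghosh, Salo and Uhlmann \cite{GSU} showed by duality that the exterior data may be confined to any open set; see \cite{CGR} for the corresponding questions for one-sided operators. R\"uland and Salo \cite{RS1,RS2} bounded the cost, in Sobolev norms, by $\exp(C\eee^{-\mu})$ for some $C,\mu>0$, and further operators are treated in \cite{GR}. R\"uland and Salo also gave exponential lower bounds \cite{RS3}, and related the one-dimensional problem to the truncated Hilbert transform, for which see \cite{APS,KT}.

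Here we find the cost for the Caputo derivative up to a bounded factor, for all orders and all initial points. In particular, we obtain the right power of $\eee$ in the exponential, the exact constant in front of it, and all the unbounded terms that follow.

Let $s>0$ be noninteger, $m:=\lceil s\rceil$ and $a\in[-\infty,0)$. The Caputo derivative is
\[ D_a^su(x):=\frac1{\Gamma(m-s)}\int_a^xu^{(m)}(y)(x-y)^{m-s-1}\,dy .\]

\begin{defn}
For finite $a$, we denote by $\mathcal S_a$ the space of real functions $u$ that belong to $W^{m,1}(a,x)$ for every $x>a$ and satisfy $D^s_au=0$ almost everywhere in $(0,\infty)$. For $a=-\infty$ we impose the same equation on functions $u\in W^{m,1}_{loc}(\R)$ that are constant near $-\infty$. We call these functions Caputo-stationary, and we set
\[ \past u:=\sup_{a<x\le0}|u(x)| .\]
\end{defn}

For $s<1$, the choice $a=-\infty$ amounts to leaving the initial point free, as in \cite{Buc}. We use the norm
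\[ \|f\|_{C^k}:=\max_{0\le j\le k}\,\sup_{[0,1]}|f^{(j)}| .\]
It is equivalent to the sum of the suprema used in \cite{Buc}, but the exact constants below refer to the maximum. We write $\mathcal F^n$ for the set of real $f\in W^{n,\infty}(0,1)$ with $\|f^{(j)}\|_\infty\le1$ for $0\le j\le n$.

\begin{defn}
Given integers $k\ge0$ and $r\ge1$, the cost of approximation within $\eee$ is
\[ \mathcal M(\eee):=\sup_{f\in\mathcal F^{k+r}}\ \inf\Big\{\past u\ :\ u\in\mathcal S_a\cap C^k([0,1]),\ \|u-f\|_{C^k}<\eee\Big\}.\]
\end{defn}

Put $\tau:=-1/a$, with $\tau=0$ if $a=-\infty$. The logarithm of the polynomial
\[ P(x):=x^2(1-x)(1+\tau x)\]
has negative second derivative on $(0,1)$. So $P$ has a unique maximum point $x_0$ there, and
\[ p:=\sqrt{P(x_0)},\qquad b:=-P''(x_0)\]
are positive. Let $-\lambda=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and let
\[ K_r:=\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}}\le K_1=\frac\pi2\]
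be the Favard constants. Our main result is the following.

\begin{thm}\label{main}
Let $s>0$ be noninteger, $a\in[-\infty,0)$, $k\in\N_0$ and $r\in\N$. There is $C>1$, depending only on these parameters, such that for all sufficiently small $\eee>0$
\[ \frac1C\le\frac{\mathcal M(\eee)}{N^{-k-r}\exp\big(\pi N-\pi\lambda(bN)^{1/3}\big)}\le C,\qquad\text{where}\quad N:=p\Big(\frac{K_r}\eee\Big)^{1/r}.\]
The upper bound is achieved by functions $u\in C^\infty(\R)$ that vanish on $(-\infty,a']$ for some $a'>a$ and satisfy $D_a^su(x)=0$ for every $x\ge0$.
\end{thm}

For instance, with $a=-1$, the cost of uniform approximation of Lipschitz functions is comparable to
\[ \eee\exp\Big(\frac{\pi^2}{4\eee}-\pi\lambda\Big(\frac\pi\eee\Big)^{1/3}\Big),\]
whatever the order $s$. We also obtain the sharp rate when $f$ has only $k$ derivatives. For a concave modulus of continuity $\omega$, let $\mathcal F^{k,\omega}$ be the set of $f$ with $\|f\|_{C^k}\le1$ and $|f^{(k)}(x)-f^{(k)}(y)|\le\omega(|x-y|)$.

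\begin{cor}\label{cor}
Suppose that $\omega(h)/h\to\infty$ as $h\to0$. Then, as $M\to\infty$,
\[ \sup_{f\in\mathcal F^{k,\omega}}\inf\big\{\|u-f\|_{C^k}: u\in\mathcal S_a\cap C^k([0,1]),\ \past u\le M\big\}=\Big(\frac12+o(1)\Big)\,\omega\Big(\frac{\pi^2p}{\log M}\Big).\]
\end{cor}

Every $f\in C^k([0,1])$ is a multiple of an element of such a class. Hence the Corollary contains the density theorems of \cite{Buc} and \cite{CDV}, with the initial point fixed in advance.

\bigskip
We now fix some notation and recall a few classical facts. Constants $C$, and those implied by $O(\cdot)$, may depend on $s,a,k,r$ and on auxiliary objects that have been fixed. They never depend on $f$, $u$ or the large parameter $\sigma$. We set $n:=k+r$ and $\alpha:=m-s\in(0,1)$.

We write $\hat h(\xi)=\int h(t)e^{-it\xi}dt$ and call the support of $\hat h$ the spectrum of $h$. Dilations are denoted by $h_{[\sigma]}(t):=\sigma h(\sigma t)$, and $\mathcal P_y(t):=y/(\pi(t^2+y^2))$ is the Poisson kernel. We fix a real even Schwartz function $\mathcal V$ with spectrum in $[-5/4,5/4]$ and $\hat{\mathcal V}=1$ on $[-1,1]$. A bounded function $T$ with spectrum in $[-\sigma,\sigma]$ is entire, and
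\begin{equation}\label{growth} |T(t)|\le e^{\sigma|\Im t|}\|T\|_{L^\infty(\R)} .\end{equation}
For $j=1,2$, the Hardy space $\mathcal H^j$ of the upper half-plane consists of the functions in $L^j(\R)$ with spectrum in $[0,\infty)$. By the inner--outer factorization \cite[Chapter II]{Gar}, for each $F\in\mathcal H^1$ there is $H_0\in\mathcal H^2$ with $|F|=|H_0|^2$ on $\R$ and $|F|\le|H_0|^2$ in the half-plane.

Finally, $\psi(y):=\Ai(y-\lambda)$ is positive on $(0,\infty)$, decays faster than any exponential, and satisfies
\begin{equation}\label{airy} -\psi''+y\psi=\lambda\psi,\qquad\psi(0)=0 .\end{equation}
Thus $\lambda$ is the lowest Dirichlet eigenvalue of $-\partial_y^2+y$ on the half-line.

\section{Strategy of the proof}

Let $\Omega$ be the complement of $[a,0]$ in the Riemann sphere (so $\Omega=\C\setminus(-\infty,0]$ if $a=-\infty$), and let $\Sigma:=\{|\Im t|<\pi\}$. We use the change of variables
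\begin{equation}\label{X}
X(t):=\frac1{1+(1+\tau)\sinh^2(t/2)},\qquad\text{for which}\quad \tau+\frac1X=(1+\tau)\cosh^2\frac t2,\quad (X')^2=P(X).
\end{equation}
The map $\cosh(t/2)$ sends $\Sigma$ onto the right half-plane and identifies only $t$ and $-t$. Therefore $v\mapsto v\circ X$ is a bijection between holomorphic functions on $\Omega$ and even holomorphic functions on $\Sigma$.

The function $X$ maps $[0,\infty)$ decreasingly onto $(0,1]$. On $\R$ all its derivatives are $O(X)$, the only zero of $X'$ is a simple one at $0$, and $|X'|/X\to1$ at infinity. Let $t_0>0$ satisfy $X(t_0)=x_0$. Then $|X'|\le p$ on $\R$, with equality only at $\pm t_0$, and
\begin{equation}\label{kappa} |X'(t_0+y)/p|^r=1-\kappa y^2+O(|y|^3),\qquad\kappa:=rb/4 .\end{equation}
For large $\sigma$ we set
\begin{equation}\label{E}
\ell:=2(b\sigma)^{-1/3},\qquad E(\sigma):=K_r\Big(\frac p\sigma\Big)^r(1-\lambda\kappa\ell^2),\qquad\text{and note that}\quad\kappa\ell^3=\frac{2r}\sigma .
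\end{equation}

We shall prove that, with a past of size comparable to $\sigma^{-n}e^{\pi\sigma}$, the best accuracy on $\mathcal F^n$ is $E(\sigma)+O(\sigma^{-r-1})$. This remainder corresponds to a bounded change of $\sigma$, hence to a bounded factor in the cost. The steps are the following.
\begin{itemize}
\item In Section \ref{srep} we show that Caputo-stationary functions correspond, up to fixed weights, to even holomorphic functions on $\Sigma$. An oscillation of frequency $\sigma$ in the variable $t$ then costs $e^{\pi\sigma}$ times its amplitude.
\item In Section \ref{sfav} we approximate $f^{(k)}\circ X$ by functions with spectrum in $[-\sigma,\sigma]$. The leading term of $E(\sigma)$ comes from the classical theory of Favard, Akhiezer and Krein \cite{Akh}, used after a change of variables as in Nikolskii's work on algebraic polynomials \cite{Nik}. The correction arises because a nearly extremal dual function has to concentrate at $\pm t_0$, which pushes its spectrum beyond $\sigma$. The balance between these two effects is the eigenvalue problem \eqref{airy}.
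\item In Section \ref{sup} we turn this approximation into a Caputo-stationary function, taking care of the endpoints and of the lower derivatives.
\item In Section \ref{slow} we use the Airy function to build a target for which no better accuracy is possible. Section \ref{sproof} concludes the proof.
\end{itemize}

\section{A holomorphic representation of Caputo-stationary functions}\label{srep}

We first produce Caputo-stationary functions from holomorphic ones. With principal branches, let
\[ B(z)=B_\tau(z):=\frac{(2+2\tau z)^s-(1+2\tau z)^s}{2^s-1}.\]
This function is holomorphic near $[0,\infty)$ and positive on it, and $B_0=1$.

\begin{lem}\label{synth}
Let $v$ be bounded and holomorphic in $\Omega$, and real on $(0,1]$. Let $f\in C^k([0,1])$ and suppose that
\[ \max_{j\le k}\,\sup_{(0,1]}|(Bv-f)^{(j)}|<\eee .\]
Then there is a real $u\in C^\infty(\R)$, vanishing on $(-\infty,a']$ for some $a'>a$, such that
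\[ D^s_au=0\ \text{ in }[0,\infty),\qquad\|u-f\|_{C^k}<\eee,\qquad\past u\le C_s\sup_\Omega|v| ,\]
where $C_s$ depends only on $s$.
\end{lem}

\begin{proof}
By reflection, $v$ is real on $\Omega\cap\R$. Suppose first that $a$ is finite. In the upper half-plane we define
\[ u_1(z):=(Bv)\big(z+\delta(1+\tau z)\big),\qquad u_2(z):=\int u_1(z-y)\vartheta(y)\,dy,\]
where $\vartheta\in C_c^\infty((0,\delta'))$ is a probability density. The function $u_1$ is holomorphic near $[0,\infty)$. Since the derivatives of $f$ are uniformly continuous and $Bv$ is smooth near $1$, we have $\|u_1-f\|_{C^k}<\eee$ for small $\delta\in(0,1/\tau)$. For small $\delta'$, the function $u_2$ is then real on $[0,\infty)$ and $\|u_2-f\|_{C^k}<\eee$. As $u_1$ is bounded on bounded sets, $u_2$ is smooth up to the real axis. We set
\[ u(x):=-\frac{\Im\big(e^{-i\pi s}u_2(x)\big)}{\sin\pi s},\qquad x\in\R ,\]
so that $u=u_2$ on $[0,\infty)$. The map $z\mapsto z+\delta(1+\tau z)$ fixes $a$, and the boundary values of $e^{-i\pi s}Bv$ on $(-\infty,a)$ are real. Hence $u$ vanishes on a neighborhood of $(-\infty,a]$. The bound on $\past u$ follows because $B$ is bounded on $[a,\delta]$ in terms of $s$ alone.

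Near infinity, $u_2$ is $z^{s-1}$ times a holomorphic function of $1/z$. So for fixed $x\ge0$ we have $u_2^{(m)}(z)(z-x)^{\alpha-1}=O(|z|^{-2})$, and Cauchy's theorem gives
\[ (-1)^{m-1}e^{-i\pi s}\int_{-\infty}^xu_2^{(m)}(y)(x-y)^{\alpha-1}dy+\int_x^\infty u_2^{(m)}(y)(y-x)^{\alpha-1}dy=0 .\]
The second integral is real. Taking imaginary parts we get $D_a^su(x)=0$.

If $a=-\infty$, we fix $\delta>0$ with $\|v(\cdot+\delta)-f\|_{C^k}<\eee$. For $\tau'>0$, the function $v_{\tau'}(z):=v(\delta+z/(1+\tau'z))$ is holomorphic outside $[-1/\tau',0]$ and bounded by $\sup|v|$. Moreover $B_{\tau'}v_{\tau'}\to v(\cdot+\delta)$ in $C^k([0,1])$ as $\tau'\to0$. It suffices to apply the first case with the initial point $-1/\tau'$.
\end{proof}

The next Lemma goes in the opposite direction.

\begin{lem}\label{anal}
There are real Schwartz functions $\Theta,c_0,\dots,c_{m-1}$, with $\Theta\ge0$ and $\Theta(t_0)=1$, that have the following property. If $u\in\mathcal S_a$ and $h:=u^{(k)}\circ X$, then $\Theta h$ and $c_jh$ are Schwartz functions, and
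\begin{equation}\label{U} U:=(\Theta h)^{(m)}+\sum_{j<m}(c_jh)^{(j)}\end{equation}
extends holomorphically to $\Sigma$, with
\[ |U(t)|\le C(\pi-|\Im t|)^{-m-k}\sup_{(a,1]}|u| .\]
\end{lem}

\begin{proof}
For $x>0$ we have the representation
\begin{equation}\label{abel}
u^{(m)}(x)=x^{-\alpha}h_0(x),\qquad h_0(z):=-\frac{\sin\pi\alpha}\pi\int_a^0\frac{|y|^\alpha u^{(m)}(y)}{z-y}\,dy .
\end{equation}
Indeed, $x^{-\alpha}h_0$ is integrable on $(0,\infty)$ by Tonelli's theorem. By the Beta integral
\[ \frac{\sin\pi\alpha}\pi\int_0^x\frac{(x-\xi)^{\alpha-1}\xi^{-\alpha}|y|^\alpha}{\xi-y}\,d\xi=(x-y)^{\alpha-1}\qquad(y<0<x),\]
it solves the same Abel equation on $(0,\infty)$ as $u^{(m)}$. Locally integrable solutions of that equation are unique, as one sees by convolving with $x^{-\alpha}$ (compare \cite[Section 2]{Buc}). In particular $u$ is smooth on $(0,\infty)$, and each of its derivatives grows at most like a power of $1/x$ at $0$.

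Put $M:=\sup_{(a,1]}|u|$ and, for finite $z\in\Omega$,
\[ \varrho(z):=\dist(z,(a,0)),\qquad Y(z):=|z|+|z|^{-1}+|1+\tau z|^{-1},\qquad \Pi(z):=z^{m-1}(1+\tau z)^m .\]
Since $(\Pi(z)-\Pi(y))/(z-y)$ is a polynomial, $m$ integrations by parts give
\begin{equation}\label{parts}
\Pi(z)h_0(z)=R(z)-(-1)^m\frac{\sin\pi\alpha}\pi\int_a^0u(y)\,\partial_y^m\Big(\frac{|y|^\alpha\Pi(y)}{z-y}\Big)dy ,
\end{equation}
with $R$ a polynomial of degree at most $2m-2$. There are no boundary terms at $0$ or at a finite $a$, by the choice of $\Pi$. When $a=-\infty$ the only boundary term is $O(|y|^{\alpha-1})$, which tends to $0$. The last integral is bounded by
\[ CM\sum_{j=0}^m\int_a^0\frac{|y|^{\alpha-1+j}}{|z-y|^{j+1}}\,dy\le CM|z|^{\alpha-1}\Big(\frac{|z|}{\varrho(z)}\Big)^m,\]
as follows by splitting at $|y|=|z|/2$ and $|y|=2|z|$. Now we test \eqref{parts} against finitely many functions in $C_c^\infty((1/2,1))$, using $h_0=x^\alpha u^{(m)}$ and moving the derivatives onto the test functions. This shows that the coefficients of $R$ are $O(M)$. Hence $|h_0|\le CMY^C\varrho^{-m}$.

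Let $h_{j+1}:=h_j'-\alpha h_j/z$, so that $u^{(m+j)}=x^{-\alpha}h_j$. Cauchy's estimates on discs of radius $\varrho(z)/2$ give
\begin{equation}\label{hk} |h_k|\le CMY^C\varrho^{-m-k}.\end{equation}
Let $z=X(t)$ with $t\in\Sigma$, and $Z:=\tau+1/z$. By \eqref{X},
\[ \dist(Z,(-\infty,0])\ge|Z|^{1/2}\Re\sqrt Z\ge Y(z)^{-1}\,\frac{\pi-|\Im t|}\pi .\]
For $y\in(a,0)$ we have $|z-y|=|zy|\,|Z-(\tau+1/y)|$ with $\tau+1/y<0$. Using this when $|y|\ge|z|/2$, and $|z-y|\ge|z|/2$ otherwise, we obtain
\begin{equation}\label{dist} \varrho(z)\ge\frac{\pi-|\Im t|}{2\pi Y(z)^3}.\end{equation}

For a large integer $J\ge m$ we define
\[ W(t):=c\,t^{2J}e^{-t^2}\Big(\frac{\cosh^2(t/2)}{X(t)}\Big)^J,\qquad\Theta:=W\,(1+\tau X)^\alpha\ \text{ on }\R,\]
where $c>0$ is such that $\Theta(t_0)=1$. The function $W$ is entire. Since $|z|^{-1}\le Ce^{|\Re t|}$, we have $|1+\tau z||z|^{-2}Y(z)\le Ce^{3|\Re t|}$, so $|W|\,(Y\circ X)^J$ is bounded on $\Sigma$. We set
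\[ U:=\Theta\,(X')^m\,u^{(m+k)}\circ X=W\,(X')^m\Big((1+\tau)\cosh^2\frac t2\Big)^\alpha\,h_k\circ X .\]
For large $J$, the required bound follows from \eqref{X}, \eqref{hk} and \eqref{dist}. It also shows that the singularities at the poles of $X$ are removable.

Finally, on $\R$ we have $U=\Theta\,(X')^m\big((X')^{-1}\partial_t\big)^mh$. This differential operator has leading coefficient $\Theta$. Its coefficients are smooth, because $\Theta$ vanishes to order $2J$ at $0$, and they have Gaussian decay together with their derivatives. Writing it in divergence form we get \eqref{U}. The derivatives of $h$ grow at most exponentially, so $\Theta h$ and $c_jh$ are Schwartz functions.
\end{proof}

\section{A weighted Favard inequality with a second term}\label{sfav}

We need the classical Favard kernels (see \cite{Akh}) in a form that shows their relation with the Poisson kernel. For $j\ge1$ let
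\[ d\nu_j(y):=\frac{2y^{j-1}\,dy}{(j-1)!\,(e^y+(-1)^je^{-y})},\qquad\Upsilon_j:=\int_0^\infty\mathcal P_y\,d\nu_j(y),\qquad\mathcal K_j(t):=\cos\Big(t-\frac{j\pi}2\Big)\Upsilon_j(t).\]
We also fix an even Schwartz probability density $\rho$ with spectrum in $[-1,1]$. The function $|\cos t|$ has mean $2/\pi$ and only even frequencies, so
\begin{equation}\label{mean} \int\rho(t)|\cos(t+c)|\,dt=\frac2\pi\qquad\text{for all }c\in\R .\end{equation}

\begin{lem}\label{kernel}
We have $\hat{\mathcal K}_j(\xi)=(i\xi)^{-j}$ for $|\xi|\ge1$, $\|\mathcal K_j\|_1=K_j$ and $|\mathcal K_j(t)|\le C_jt^{-2}$. Moreover, for all sufficiently small $\delta>0$,
\begin{equation}\label{dom} \Upsilon_r\ge\Upsilon^\flat:=\frac\pi2\,\delta K_r\ \rho*\rho*\mathcal P_{r/\delta}.\end{equation}
\end{lem}

\begin{proof}
The measure $\nu_j$ is finite for $j\ge2$, and for $j=1$ we have $\int|\sin t|\,\mathcal P_y(t)\,dt\le C\sqrt y$. So $\mathcal K_j$ is integrable. For $\xi\ge1$ the Fourier transform of $\cos(t-j\pi/2)\mathcal P_y(t)$ is $\frac12i^{-j}e^{-y\xi}(e^y+(-1)^je^{-y})$. This gives $\hat{\mathcal K}_j(\xi)$, and the case $\xi\le-1$ follows by conjugation. Integrating $\mathcal K_j$ against the boundedly convergent Fourier series of $\operatorname{sgn}\cos(t-j\pi/2)$ gives $\|\mathcal K_j\|_1=K_j$. Expanding the density of $\nu_j$ in a geometric series gives $\int y\,d\nu_j=\pi jK_j/2$. This yields the decay of $\mathcal K_j$ and, by Jensen's inequality,
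\[ \Upsilon_r(t)\ge\frac{rK_r}{2(t^2+C_1)}\]
for some constant $C_1$. Now let $h:=r/\delta\ge1$. The density $\rho*\rho$ is even and rapidly decreasing, so Taylor's formula gives
\[ \Upsilon^\flat(t)=\frac{rK_r}2\int\frac{(\rho*\rho)(y)\,dy}{(t-y)^2+h^2}\le\frac{rK_r}2\Big(\frac1{t^2+h^2}+\frac{C_2}{(t^2+h^2)^2}\Big),\]
with $C_2$ independent of $h$. Thus \eqref{dom} holds once $h^2\ge C_1+C_2$.
\end{proof}

We record three consequences. Let $\mu$ be a finite measure whose spectrum does not meet $(-\sigma,\sigma)$, and let $\|\mu\|$ be its total variation. Then $\mu$ has the integrable $j$-th primitives
\begin{equation}\label{prim} \mu_j:=\sigma^{-j}(\mathcal K_j)_{[\sigma]}*\mu,\qquad\|\mu_j\|_1\le K_j\sigma^{-j}\|\mu\| .\end{equation}
If $\Phi$ is bounded and holomorphic for $|\Im t|<d$, we integrate by parts $j=\lfloor\sigma d\rfloor$ times and use Cauchy's estimates and Stirling's formula. We get, with an absolute constant,
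\begin{equation}\label{gap} \Big|\int\Phi\,d\mu\Big|\le Ce^{-2\sigma d/3}\|\mu\|\sup_{|\Im t|<d}|\Phi| .\end{equation}
Lastly, if $\mathcal K$ is even, integrable and $O(t^{-2})$, and if $g$ and $g''$ are bounded, then
\begin{equation}\label{comm}
\Big\|\mathcal K_{[\sigma]}*g-g\int\mathcal K\Big\|_\infty\le C\int|\mathcal K_{[\sigma]}(y)|\min\{y^2,1\}\,dy\le\frac C\sigma .
\end{equation}

Given $q_0\in(0,1)$, we fix an even smooth weight $q\colon\R\to[q_0,1]$ such that
\begin{equation}\label{q}
\begin{gathered}
q\ge|X'/p|^r\ \text{ on }\R,\ \text{ with equality near }\pm t_0,\\
q<1\ \text{ on }\R\setminus\{\pm t_0\},\qquad q=q_0\ \text{ near }0\text{ and near }\pm\infty .
\end{gathered}
\end{equation}
For $H\in\mathcal H^2$ with $H'\in L^2$ we write
\[ \mathcal D(H):=\int\Im(\bar HH')\,dt=\frac1{2\pi}\int_0^\infty\xi|\hat H(\xi)|^2d\xi .\]
The Airy function enters through the following uncertainty principle.

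\begin{lem}\label{uncert}
For large $\sigma$ and all such $H$,
\[ \frac{2r}\sigma\mathcal D(H)+\int q(1-q)|H|^2\ge\Big(\lambda\kappa\ell^2-\frac C\sigma\Big)\|H\|_2^2 .\]
\end{lem}

\begin{proof}
We first claim that, for small $\epsilon>0$ and $\varphi\in W^{1,2}_0(0,\infty)$,
\begin{equation}\label{half} \int_0^\infty\Big(|\varphi'|^2+\frac y{1+\epsilon y}|\varphi|^2\Big)dy\ge(\lambda-C\epsilon)\|\varphi\|_2^2 .\end{equation}
The essential spectrum of the associated operator starts at $1/\epsilon$. So the bottom of its spectrum is an eigenvalue $\lambda_\epsilon\le\lambda$, with a positive eigenfunction $\psi_\epsilon$. On $[2\lambda,\infty)$ this function is convex and square integrable, hence decreasing. Therefore
\[ \int_{2\lambda+1}^\infty y^2\psi\psi_\epsilon\le C\psi_\epsilon(2\lambda+1)\le C\int_{2\lambda}^{2\lambda+1}\psi\psi_\epsilon .\]
By \eqref{airy} and Green's identity, $(\lambda-\lambda_\epsilon)\int\psi\psi_\epsilon\le\epsilon\int y^2\psi\psi_\epsilon\le C\epsilon\int\psi\psi_\epsilon$. This proves \eqref{half}.

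Next, for fixed $c\in\C$ with $\Im c<0$, we claim that
\begin{equation}\label{well} I:=\ell^3\mathcal D(H)+\int\frac{t^2|H|^2}{|1+ct|^2}\,dt\ge\ell^2(\lambda-C\ell)\|H\|_2^2 .\end{equation}
Both $H_1:=H/(1+ct)$ and $tH_1$ belong to $\mathcal H^2$. Thus $\varphi:=(2\pi)^{-1/2}\hat H_1$ is in $W^{1,2}_0(0,\infty)$, and $(2\pi)^{-1/2}\hat H=\varphi+ic\varphi'$. By the Cauchy--Schwarz inequality,
\[ \ell^3\xi|\varphi+ic\varphi'|^2+\ell|\varphi'|^2\ge\frac{\ell^3\xi}{1+|c|^2\ell^2\xi}|\varphi|^2 .\]
Using \eqref{half} with $y=\ell\xi$ and $\epsilon=|c|^2\ell$, we find
\[ I=\int_0^\infty\big(\ell^3\xi|\varphi+ic\varphi'|^2+|\varphi'|^2\big)d\xi\ge(1-\ell)\ell^2(\lambda-C\ell)\|\varphi\|_2^2 .\]
Since $\|H\|_2\le\|\varphi\|_2+|c|\sqrt I$, inequality \eqref{well} follows.

It remains to separate the two zeros of $V:=q(1-q)$. We use the usual semiclassical localization (see \cite{Sim}), with cutoffs that preserve $\mathcal H^2$. Let $e(t):=\cos^2(\pi(t-t_0)/(4t_0))$. By the Fej\'er--Riesz theorem there are trigonometric polynomials $\chi_\pm$, with nonnegative frequencies, such that $|\chi_+|^2=3e^2-2e^3$ and $|\chi_-|^2=1-|\chi_+|^2$. Then $|\chi_\pm|^2$ vanishes to fourth order at $\mp t_0$, and
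\begin{equation}\label{ims}
\sum_\pm\mathcal D(\chi_\pm H)=\mathcal D(H)+\sum_\pm\int\Im(\bar\chi_\pm\chi_\pm')|H|^2\le\mathcal D(H)+C\|H\|_2^2 .
\end{equation}
Let
\[ V_\pm(t):=\frac{\kappa(t\mp t_0)^2}{|1+(\beta_\pm-iL)(t\mp t_0)|^2}\le\frac\kappa{L^2}.\]
By \eqref{kappa}, we can choose $\beta_\pm\in\R$ so that $V_\pm$ and $V$ have the same Taylor polynomial of degree three at $\pm t_0$, for every $L$. The fourth Taylor coefficient of $V_\pm$ tends to $-\infty$ as $L\to\infty$. So for some large $L$ the inequality
\[ |\chi_+|^2V_++|\chi_-|^2V_-\le V\]
holds in a neighborhood of $\{\pm t_0\}$. Outside this neighborhood $V$ has a positive lower bound, and the left side decreases uniformly to $0$ as $L$ grows. Hence the inequality holds on $\R$ for a larger $L$. We apply the translates of \eqref{well} to $\chi_\pm H$, multiply by $\kappa$ and add. The Lemma follows from \eqref{ims} and $\kappa\ell^3=2r/\sigma$.
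\end{proof}

\begin{thm}\label{favard}
Let $f\in\mathcal F^n$ and $G:=f^{(k)}\circ X$. For large $\sigma$ there is a real, even, bounded function $T$, with spectrum in $[-\sigma,\sigma]$, such that
\[ |G-T|\le\big(E(\sigma)+C\sigma^{-r-1}\big)\,q(2-q)\qquad\text{on }\R .\]
\end{thm}

\begin{proof}
It suffices to prove that
\begin{equation}\label{dual} \Big|\int G\mu\Big|\le\big(E(\sigma)+C\sigma^{-r-1}\big)\int q(2-q)|\mu| \end{equation}
for every real Schwartz function $\mu$ whose spectrum does not meet $[-\sigma,\sigma]$. Indeed, the Hahn--Banach theorem in $L^1(q(2-q)\,dt)$ then gives a function $T$ that satisfies the estimate and annihilates all such $\mu$. Its spectrum lies in $[-\sigma,\sigma]$, and we take its even part.

We normalize $\|\mu\|_1=1$. By the chain rule,
\begin{equation}\label{chain} G^{(r)}=(f^{(n)}\circ X)(X')^r+R,\qquad\|R\|_\infty+\|R'\|_\infty\le C .\end{equation}
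Since $\int R\mu_r=-\int R'\mu_{r+1}$, we get from \eqref{prim} and \eqref{q} that
\begin{equation}\label{d1} \Big|\int G\mu\Big|\le p^r\int q|\mu_r|+C\sigma^{-r-1}.\end{equation}

Fix $\delta\le q_0$ for which \eqref{dom} holds, and let $h:=r/\delta$. We split $\mathcal K_r=\mathcal K^\sharp+\mathcal K^\flat$, with $\mathcal K^\flat(t):=\cos(t-r\pi/2)\Upsilon^\flat(t)$. The two parts have the same sign, and $\|\mathcal K^\flat\|_1=\delta K_r$ by \eqref{mean}. Hence $\|\mathcal K^\sharp\|_1=(1-\delta)K_r$, and \eqref{comm} applied to $|\mathcal K^\sharp|$ gives
\begin{equation}\label{d2} \int q\,|\mathcal K^\sharp_{[\sigma]}*\mu|\le(1-\delta)K_r\int q|\mu|+\frac C\sigma .\end{equation}

The spectrum of $e^{-i\sigma t}\mu$ does not meet $[-2\sigma,0]$, so $F:=\rho_{[\sigma]}*(e^{-i\sigma t}\mu)$ belongs to $\mathcal H^1$. Take $H_0\in\mathcal H^2$ from the factorization of $F$, and set $H(t):=H_0(t+ih/\sigma)$. Then
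\begin{equation}\label{d3} |F(\cdot+ih/\sigma)|\le|H|^2\le\mathcal P_{h/\sigma}*|F|\le(\mathcal P_h*\rho)_{[\sigma]}*|\mu| .\end{equation}
Also $\|H_0\|_2^2=\|F\|_1\le1$. By Plancherel's theorem and $e^{2h\xi/\sigma}-1\ge2h\xi/\sigma$,
\begin{equation}\label{d4} \delta(1-\|H\|_2^2)\ge\delta(\|H_0\|_2^2-\|H\|_2^2)\ge\frac{2r}\sigma\mathcal D(H).\end{equation}
Since $\mu$ is real,
\[ \mathcal K^\flat_{[\sigma]}*\mu(t)=\frac\pi2\delta K_r\int\rho_{[\sigma]}(t-y)\Re\big(i^{-r}e^{i\sigma t}F(y+ih/\sigma)\big)\,dy .\]
We take absolute values, multiply by $q(t)\le q(y)+C|t-y|$ and integrate first in $t$. By \eqref{mean} and \eqref{d3},
\begin{equation}\label{d5} \int q\,|\mathcal K^\flat_{[\sigma]}*\mu|\le\delta K_r\int q|H|^2+\frac C\sigma .\end{equation}

Now $q(2-q)-(1-\delta)q=\delta+g$, where $g:=(q-\delta)(1-q)\ge0$. By \eqref{d3} and \eqref{comm} we have $\int g|\mu|\ge\int g|H|^2-C/\sigma$. Combining this with \eqref{d2} and \eqref{d5},
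\[ \int q(2-q)|\mu|-\frac{\sigma^r}{K_r}\int q|\mu_r|\ge\Delta-\frac C\sigma,\qquad\Delta:=\delta(1-\|H\|_2^2)+\int q(1-q)|H|^2 .\]
By \eqref{d4} and Lemma \ref{uncert}, $\Delta\ge(\lambda\kappa\ell^2-C/\sigma)\|H\|_2^2$. On the other hand $\|H\|_2^2\ge1-\Delta/\delta$. As $\ell^4=o(1/\sigma)$, it follows that $\Delta\ge\lambda\kappa\ell^2-C/\sigma$. Since $\int q(2-q)|\mu|\le1$, we conclude that
\[ \frac{\sigma^r}{K_r}\int q|\mu_r|\le\Big(1-\lambda\kappa\ell^2+\frac C\sigma\Big)\int q(2-q)|\mu| .\]
Together with \eqref{d1} and $\int q(2-q)|\mu|\ge q_0$, this proves \eqref{dual}.
\end{proof}

\section{Existence of a Caputo-stationary approximation with a controlled past}\label{sup}

In this section we prove the upper bound. The function $T$ of Theorem \ref{favard} approximates only the $k$-th derivative of $f$, and it lacks the factor $B$ required by Lemma \ref{synth}. We deal with both points by treating its low and high frequencies separately.

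\begin{thm}\label{upper}
For large $\sigma$ and every $f\in\mathcal F^n$ there is $u\in C^\infty(\R)$, vanishing on $(-\infty,a']$ for some $a'>a$, such that $D_a^su=0$ in $[0,\infty)$ and
\[ \|u-f\|_{C^k}<E(\sigma)+C\sigma^{-r-1},\qquad\past u\le C\sigma^{-n}e^{\pi\sigma}.\]
\end{thm}

\begin{proof}
We fix a compact interval in $(a,0)$ and a conformal map $\zeta$ of its complement in the sphere onto the unit disc, real on the real axis and with $\zeta(\infty)=0$. We fix a compact neighborhood $\mathcal N\subset\{\Re z>a\}$ of $[0,1]$ on which $\zeta$ and $B$ are holomorphic and $B\ne0$. We choose $d\in(0,1)$ such that $X(t)\in\mathcal N$ for $|\Im t|\le2d$, and set $\eta:=d/24$. With $G$ and $T$ as in Theorem \ref{favard}, we write
\[ |G-T|\le E_1q(2-q),\qquad E_1=E(\sigma)+C\sigma^{-r-1},\qquad T_0:=\mathcal V_{[\eta\sigma]}*T,\qquad T_1:=T-T_0 .\]

\smallskip
\emph{Choice of the weight.} We claim that, for large $\sigma$,
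\begin{equation}\label{T1} |T_1|\le C_0E_1q,\end{equation}
where $C_0$ does not depend on the choice of $q$. Let $\mathcal L$ be the $r$-th primitive of $\delta_0-\mathcal V$ that vanishes at $-\infty$, where $\delta_0$ is the Dirac mass. All moments of $\delta_0-\mathcal V$ are zero, so $\mathcal L$ is bounded, rapidly decreasing and has integral zero. We have
\[ T_1=(\eta\sigma)^{-r}\mathcal L_{[\eta\sigma]}*G^{(r)}-(G-T)+\mathcal V_{[\eta\sigma]}*(G-T).\]
We use \eqref{chain} and the Lipschitz continuity of $R$ and $q$. This gives
\[ |T_1|\le\big((p/(\eta\sigma))^r\|\mathcal L\|_1+2E_1(1+\|\mathcal V\|_1)\big)q+C\sigma^{-r-1},\]
and \eqref{T1} follows because $q\ge q_0$. We now fix $q_0$ so small that $2C_0q_0\le(1-q_0)^2$, and then we fix $q$.

\smallskip
\emph{Low frequencies.} By \eqref{growth}, $T_0=g_0\circ X$ with $g_0$ holomorphic in $\Omega$ and $|g_0|\le Ce^{d\sigma/6}$. Integrating along rays from $0$, we obtain a holomorphic function $f_0$ on $\C\setminus(-\infty,0]$ with $f_0^{(k)}=g_0$ and $f_0^{(j)}(0^+)=f^{(j)}(0)$ for $j<k$. Let $Q_0$ be the polynomial of degree less than $k$ such that $BQ_0(\zeta)$ has these same $k$ derivatives at $0$ (so $Q_0=0$ if $k=0$). Its coefficients are $O(1)$. Since $|\zeta(z)-\zeta(0)|$ is comparable to $|z|$ on $\mathcal N$, the even function
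\[ \Phi:=\frac{f_0-BQ_0(\zeta)}{B\,(\zeta-\zeta(0))^k}\circ X\]
is holomorphic and bounded by $Ce^{d\sigma/6}$ for $|\Im t|\le2d$. Write $\mathcal V_{[\sigma/2]}*\Phi=g_1\circ X$ and set
\[ v_0:=Q_0(\zeta)+(\zeta-\zeta(0))^kg_1 .\]
By \eqref{growth}, $|v_0|\le Ce^{(d/6+5\pi/8)\sigma}\le Ce^{3\sigma}$ in $\Omega$. By \eqref{gap}, applied to the measure $\delta_0-\mathcal V_{[\sigma/2]}$, we have $|\Phi-g_1\circ X|\le Ce^{-d\sigma/6}$ for $|\Im t|\le d$. So $|f_0-Bv_0|\le C|z|^ke^{-d\sigma/6}$ on the image of this strip. For some $c>0$, the image contains all the discs $\{|z-x|\le cx\}$ with $0<x\le1$. For small $x$ this holds because $X$ has an inverse of the form $-\log z+\mathrm{const}+O(z)$, and for the other $x$ it follows by compactness. Cauchy's estimates now give
\begin{equation}\label{low} |(f_0-Bv_0)^{(j)}|\le Ce^{-d\sigma/6}\qquad\text{on }(0,1],\quad j\le k .\end{equation}

\smallskip
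\emph{High frequencies.} There is a fixed function $\chi=B\zeta^{2k}Q_1(\zeta)$, with $Q_1$ a real polynomial, that vanishes to order at least $k$ at $x=1$ and satisfies
\begin{equation}\label{chi} C_0\,q\,|1-\chi\circ X|\le(1-q)^2\qquad\text{on }\R .\end{equation}
To see this, take a smooth $\chi_0\colon[0,1]\to[0,1]$ that vanishes near $1$, equals $1$ near $x_0$, and is such that $q=q_0$ wherever $\chi_0\circ X\ne1$. By the Weierstrass theorem, functions of the form $B\zeta^{2k}Q_1(\zeta)$ are dense in $C^{k+4}([0,1])$. After a correction by Hermite interpolation, we may also match the derivatives of $\chi_0$ of order less than $4$ at $x_0$ and of order less than $k$ at $1$. So we can arrange that $|\chi-\chi_0|\le\epsilon|x-x_0|^4$, with $\epsilon$ as small as we wish. Then \eqref{chi} follows from $1-q\ge c|X-x_0|^2$ where $\chi_0\circ X=1$, and from the choice of $q_0$ elsewhere.

The spectrum of $T_1$ lies in $\{\eta\sigma\le|\xi|\le\sigma\}$. Fix a real Schwartz function $\mathcal W$, with the parity of $k$, such that $\hat{\mathcal W}=(i\xi)^{-k}$ near $\{\eta\le|\xi|\le1\}$. Let $S:=\sigma^{-k}\mathcal W_{[\sigma]}*T_1$. Then $S^{(k)}=T_1$, and $\|S^{(j)}\|_\infty\le C\sigma^{j-n}$ for $j\le k$ by \eqref{T1}. The function $(X')^kS$ is even, so we can define $v_1$ by
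\[ v_1\circ X:=\big((\zeta^{2k}Q_1(\zeta))\circ X\big)\,(X')^kS .\]
Since $|X'|\le C(1+|X|)^2$ and $\zeta=O(1/|z|)$, the function $v_1$ is holomorphic in $\Omega$, and $|v_1|\le C\sigma^{-n}e^{\pi\sigma}$ by \eqref{growth}.

We apply $\partial_x=(X')^{-1}\partial_t$ repeatedly to $(Bv_1)\circ X=(\chi\circ X)(X')^kS$. For $j\le k$ we get on $\R$
\[ (Bv_1)^{(j)}\circ X=\sum_{i\le j}c_{ji}S^{(i)},\qquad c_{kk}=\chi\circ X,\qquad|c_{ji}|\le CX^{k-j}.\]
The bound holds near $t=0$ because $(\chi\circ X)(X')^k$ vanishes there to order at least $3k$, and each differentiation lowers the order by at most two. It holds at infinity because $|X'|/X\to1$ and all derivatives of $X$ are $O(X)$. Consequently $(Bv_1)^{(j)}(0^+)=0$ for $j<k$, and
\[ (Bv_1)^{(k)}\circ X=(\chi\circ X)T_1+O(\sigma^{-r-1}).\]

\smallskip
\emph{Conclusion.} Let $e:=f-f_0-Bv_1$. Then
\[ e^{(k)}\circ X=(G-T)+(1-\chi\circ X)T_1+O(\sigma^{-r-1}).\]
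By \eqref{T1}, \eqref{chi} and the identity $q(2-q)+(1-q)^2=1$, we get $|e^{(k)}|\le E_1+C\sigma^{-r-1}$ on $(0,1]$. The lower derivatives of $e$ vanish at $0$, so they obey the same bound. In view of \eqref{low}, the Theorem follows from Lemma \ref{synth} applied to $v_0+v_1$.
\end{proof}

\section{Existence of a function that requires a large past}\label{slow}

The lower bound is modeled on the function
\[ A(t):=c\int_0^\infty\psi(\xi)e^{it\xi}\,d\xi,\]
where $c>0$ is such that $\|A\|_{L^2(\R)}=1$. This function is entire, and $|A|$ is even on $\R$.

\begin{lem}\label{A}
We have $\mathcal D(A)+\int t^2|A|^2=\lambda$, and $|A(t)|\le C(1+|t|)^{-2}$ for $\Im t\ge0$. Moreover $A$ has no real zeros, and $A^{(j)}/A$ is bounded on $\R$ for every $j$.
\end{lem}

\begin{proof}
Consider the form $\mathcal Q(H):=\mathcal D(H)+\int(t^2-\lambda)|H|^2$, for $H,tH\in\mathcal H^2$ and $H'\in L^2$. By \eqref{airy} and Plancherel's theorem, $\mathcal Q\ge0$ and $\mathcal Q(A)=0$. Let $\gamma:=c\psi'(0)>0$. Integration by parts gives $A(t)=-\gamma t^{-2}+O(|t|^{-3})$ and $A^{(j)}(t)=O(|t|^{-2})$ for $\Im t\ge0$. So it only remains to exclude real zeros.

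Equation \eqref{airy} gives
\[ -iA'+(t^2-\lambda)A=-\gamma .\]
Suppose that $A(t_1)=0$ with $t_1\in\R$, and let $A_1:=A/(t-t_1)$. Then $A_1$ is admissible for $\mathcal Q$, and $A_1(t_1)=A'(t_1)=-i\gamma$. We have $\Im(\bar A_1A_1')=\Im(\bar AA')/(t-t_1)^2$. Hence the differential equation and the residue theorem give
\[ \mathcal Q(A_1)=-\gamma\int\frac{\Re A}{(t-t_1)^2}\,dt=-\gamma\Re\Big(\mathrm{p.v.}\!\int\frac{A_1}{t-t_1}\,dt\Big)=-\gamma\Re\big(\pi iA_1(t_1)\big)=-\pi\gamma^2 .\]
This contradicts $\mathcal Q\ge0$.
\end{proof}

\begin{thm}\label{lower}
For large $\sigma$ there is $f\in\mathcal F^n$, with $\|f\|_{C^k}\le K_r(p/\sigma)^r(1+C\sigma^{-2/3})$, such that every $u\in\mathcal S_a\cap C^k([0,1])$ with $\past u\le\sigma^{-n}e^{\pi\sigma}$ satisfies
\[ \|u-f\|_{C^k}\ge E(\sigma)-C\sigma^{-r-1}.\]
\end{thm}

\begin{proof}
By Lemma \ref{A} we can write, on $\R$,
\[ F(t):=\frac1\ell A\Big(\frac{t-t_0}\ell\Big)^2=w(t)e^{i\theta(t)},\]
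with $w>0$ and $\theta$ smooth and real. The function $w$ is a probability density, symmetric about $t_0$. With $y:=t-t_0$ and $j\ge1$ we have
\begin{equation}\label{w} w\le\frac{C\ell^3}{(\ell+|y|)^4},\qquad|w^{(j)}|\le C_j\ell^{-j}w,\qquad|\theta^{(j)}|\le C_j\ell^{-j},\end{equation}
and, by \eqref{E},
\begin{equation}\label{energy} \int\Big(\kappa y^2+\frac r\sigma\theta'\Big)w\,dt=\kappa\ell^2\int t^2|A|^2+\frac{2r}{\sigma\ell}\mathcal D(A)=\lambda\kappa\ell^2 .\end{equation}

\smallskip
\emph{A measure with a spectral gap.} Let $\phi(t):=\sigma t+\theta(t)$, so that $\phi'=\sigma(1+O(\sigma^{-2/3}))$. Let $z_j:=\phi^{-1}(j\pi)$ and
\[ \mu_*:=\pi\sum_{j\in\Z}(-1)^j\frac{w(z_j)}{\phi'(z_j)}\,\delta_{z_j}.\]
By \eqref{w}, $\|\mu_*\|\le C$ and $|\mu_*|((-\infty,0])\le C/\sigma$. The Poisson summation formula in the variable $\phi$ gives
\[ \mu_*=\sum_{l\text{ odd}}we^{il\phi}\,dt,\qquad|\mu_*|=\sum_{l\text{ even}}we^{il\phi}\,dt .\]
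Suppose that $l\ne0$, $|\xi|\le\frac56|l|\sigma$, and $\|g^{(j)}\|_1\le C\ell^{-j}$ for $j\le3$. Then $|l\phi'-\xi|\ge|l|\sigma/7$, and three integrations by parts give
\begin{equation}\label{osc} \Big|\int ge^{i(l\phi-\xi t)}dt\Big|\le C(|l|\sigma\ell)^{-3}\le C|l|^{-3}\sigma^{-2}.\end{equation}
In particular,
\begin{equation}\label{quad} \int g\,d|\mu_*|=\int gw\,dt+O(\sigma^{-2})\qquad\text{if }\|g^{(j)}\|_\infty\le C\ell^{-j}\text{ for }j\le3 .\end{equation}
Let $\nu:=\mu_*-2\Re(e^{i\sigma t}F)\,dt$, which collects the odd terms with $|l|\ge3$. By \eqref{osc}, with $g=w$ and $g=tw$, both $\hat\nu$ and $\hat\nu'$ are $O(\sigma^{-2})$ for $|\xi|\le5\sigma/2$. The inequality $\|g\|_1\le C\|\hat g\|_{W^{1,2}}$ then gives $\|\mathcal V_{[2\sigma]}*\nu\|_1\le C\sigma^{-3/2}$. So $\mu:=\mu_*-\mathcal V_{[2\sigma]}*\nu$ satisfies
\begin{equation}\label{mu} \|\mu-\mu_*\|\le C\sigma^{-3/2},\qquad\mu=2\Re(e^{i\sigma t}F)\,dt+\tilde\nu,\end{equation}
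where $\|\tilde\nu\|\le C$ and the spectrum of $\tilde\nu$ does not meet $(-2\sigma,2\sigma)$. Since $F\in\mathcal H^1$, the spectrum of $\mu$ does not meet $(-\sigma,\sigma)$.

\smallskip
\emph{The target.} The Euler spline
\[ \mathcal E(t):=\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}}\cos\big((2j+1)t\big)\]
satisfies $\mathcal E(j\pi)=(-1)^jK_r$, $|\mathcal E|\le K_r$, and $|\mathcal E^{(r)}|=1$ almost everywhere. Fix $\beta\in C_c^\infty((0,\infty))$ with $0\le\beta\le1$ and $\beta=1$ near $t_0$. We define a function $g_*$, compactly supported in $(0,1)$, by
\[ g_*\circ X:=\beta\,\Big(\frac{|X'|}{\phi'}\Big)^r\,\mathcal E\circ\phi\qquad\text{on }(0,\infty).\]
By \eqref{w}, the $j$-th derivative of $\phi'/\sigma$ is $O(\sigma^{j-1})$ for $j\ge1$. So, when we apply powers of $(X')^{-1}\partial_t$, the main term is the one in which all derivatives fall on $\mathcal E$, and the others gain a factor $1/\sigma$. Thus $|g_*^{(r)}|\le1+C_1/\sigma$, and $g_*^{(j)}=O(1/\sigma)$ for $j<r$. We let $f$ be the $k$-fold primitive from $0$ of $g_*/(1+C_1/\sigma)$. Then $f\in\mathcal F^n$, and $\|f\|_{C^k}$ obeys the stated bound.

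Let $\Theta$ be as in Lemma \ref{anal}, let $q_*:=\beta|X'/p|^r$, and put $I:=\int\Theta w=1+O(\ell)$. At the points $z_j>0$, the sign of $g_*\circ X$ agrees with that of $\mu_*$. The half-line $t\le0$ contributes $O(\sigma^{-r-1})$. Hence, by \eqref{quad},
\[ \int\Theta\,(f^{(k)}\circ X)\,d\mu_*=K_r\Big(\frac p\sigma\Big)^r\int\Theta q_*\Big(1+\frac{\theta'}\sigma\Big)^{-r}w\,dt+O(\sigma^{-r-1}).\]
By \eqref{kappa} and \eqref{w}, for a suitable constant $c$,
\[ \Theta q_*\Big(1+\frac{\theta'}\sigma\Big)^{-r}=\Theta-\kappa y^2-\frac r\sigma\theta'+cy^3\mathbf 1_{\{|y|\le1\}}+O\Big(\min\{y^4,y^2\}+\frac{|y|}{\sigma\ell}+\sigma^{-4/3}\Big).\]
We integrate against $w$. The cubic term vanishes by symmetry, and the remainder contributes $O(1/\sigma)$ by \eqref{w}. Using \eqref{energy} and $(I-1)\ell^2=O(1/\sigma)$, we obtain
\begin{equation}\label{pairf} \int\Theta\,(f^{(k)}\circ X)\,d\mu_*=I\,E(\sigma)+O(\sigma^{-r-1}).\end{equation}

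\smallskip
\emph{Testing a Caputo-stationary function.} Let $u$ be as in the statement. We may assume that $\|u-f\|_{C^k}\le E(\sigma)$. Then $h:=u^{(k)}\circ X$ is $O(\sigma^{-r})$, and $\sup_{(a,1]}|u|\le\sigma^{-n}e^{\pi\sigma}$. We integrate \eqref{U} against the primitive $\mu_m$ defined in \eqref{prim}. The terms with $j<m$ give $\pm\int c_jh\mu_{m-j}=O(\sigma^{-r-1})$, so
\[ (-1)^m\int\Theta h\,d\mu=\int\tilde U\,d\mu+O(\sigma^{-r-1}),\qquad\tilde U(t):=\sigma^{-m}\int(\mathcal K_m)_{[\sigma]}(\xi)\,U(t+\xi)\,d\xi .\]
By Lemma \ref{anal}, $\tilde U$ is holomorphic in $\Sigma$, real on $\R$, and $|\tilde U|\le C\sigma^{-r}e^{\pi\sigma}$ for $|\Im t|\le\pi-1/\sigma$. By Lemma \ref{A}, the integral of $|F|$ on the line $\Im t=\pi-1/\sigma$ is $O(\ell^3)$. Moving the contour to that line gives
\[ \Big|\int\tilde Ue^{i\sigma t}F\,dt\Big|\le C\sigma^{-r}\ell^3\le C\sigma^{-r-1}.\]
Also, \eqref{gap} with $2\sigma$ in place of $\sigma$ and $d=3$ gives $|\int\tilde U\,d\tilde\nu|\le Ce^{(\pi-4)\sigma}$. In view of \eqref{mu}, we have proved that $\int\Theta h\,d\mu_*=O(\sigma^{-r-1})$. We subtract this from \eqref{pairf} and use \eqref{quad} once more:
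\[ I\,E(\sigma)-C\sigma^{-r-1}\le\|u-f\|_{C^k}\int\Theta\,d|\mu_*|\le\|u-f\|_{C^k}\,(I+C\sigma^{-2}).\]
Since $I\to1$, the Theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
For a fixed $L>0$ let $\sigma_\pm:=N-\lambda(bN)^{1/3}\pm L$. We have $\eee=K_r(p/N)^r$ and $\lambda\kappa\ell^2=r\lambda b^{1/3}\sigma^{-2/3}$. So \eqref{E} gives
\[ E(\sigma_\pm)=\eee\Big(1\mp\frac{rL}N+O(N^{-4/3})\Big).\]
The remainders in Theorems \ref{upper} and \ref{lower} are at most $C\eee/N$ for small $\eee$, with $C$ independent of $L$. We choose $L$ with $rL>C$. For small $\eee$, Theorem \ref{upper} with $\sigma=\sigma_+$ and Theorem \ref{lower} with $\sigma=\sigma_-$ then give
\[ \sigma_-^{-n}e^{\pi\sigma_-}\le\mathcal M(\eee)\le C\sigma_+^{-n}e^{\pi\sigma_+}.\]
Both sides are comparable to $N^{-n}\exp(\pi N-\pi\lambda(bN)^{1/3})$. The last assertion is contained in Theorem \ref{upper}.
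\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We take $r=1$, $N:=(\log M)/\pi$ and $h:=\pi p/N$, so that $N$ corresponds to $\eee=h/2$.

For the upper bound we use Korneichuk's method of intermediate approximation by Lipschitz functions (see \cite{Kor}). Let $L$ be the right derivative of $\omega$ at $h$, and $\Delta:=\omega(h)-Lh\ge0$. Then $\omega(y)\le\Delta+Ly$ for all $y$, and $L\to\infty$ as $M\to\infty$. For $f\in\mathcal F^{k,\omega}$, the function
\[ g(x):=\frac\Delta2+\min_{y\in[0,1]}\big(f^{(k)}(y)+L|x-y|\big)\]
is $L$-Lipschitz and within $\Delta/2$ of $f^{(k)}$. Let $f_1^{(k)}=g$, with $f_1^{(j)}(0)=f^{(j)}(0)$ for $j<k$. Then $\|f_1-f\|_{C^k}\le\Delta/2$, and $f_1/L\in\mathcal F^{k+1}$ for large $M$. Theorem \ref{main} provides $u\in\mathcal S_a$ with
\[ \|u-f\|_{C^k}\le\frac\Delta2+\frac{Lh}2=\frac{\omega(h)}2,\qquad\past u\le\frac{CL}NM\le C\omega(h)M\le M .\]

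For the lower bound we take $f$ from Theorem \ref{lower}, with $\sigma=N+\sqrt N$. For large $M$ we have $\sigma^{-k-1}e^{\pi\sigma}\ge M$ and $\|f\|_{C^k}\le h/2$. Thus $|f^{(k)}(x)-f^{(k)}(y)|\le\min\{|x-y|,h\}$, and by concavity $\omega(h)f/h\in\mathcal F^{k,\omega}$. Since $\omega(h)/h\ge1$, the distance from this function to any $u\in\mathcal S_a$ with $\past u\le M$ is at least
\[ \frac{\omega(h)}h\big(E(\sigma)-C\sigma^{-2}\big)=\Big(\frac12-o(1)\Big)\omega(h).\qedhere\]
\end{proof}

\section*{Appendix}

We compute the constants in some cases. Solving $P'(x_0)=0$ gives
\[ x_0=\frac4{3(1-\tau)+\sqrt{9+14\tau+9\tau^2}} .\]

For $a=-\infty$, which for $s<1$ is the setting of \cite{Buc}, we have $x_0=2/3$, $p=2/(3\sqrt3)$ and $b=2$. With $k=0$ and $r=1$, the cost $\mathcal M(\eee)$ is comparable to
\[ \eee\exp\Big(\frac{\pi^2}{3\sqrt3\,\eee}-\frac{\pi\lambda}{\sqrt3}\Big(\frac{2\pi}\eee\Big)^{1/3}\Big).\]
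So even an arbitrarily long memory does not remove the exponential growth.

For $a=-1$ we have $x_0=1/\sqrt2$, $p=1/2$ and $b=4$, which gives the example in the Introduction. As $a\to0^-$ we have $x_0\to3/4$ and $p\sim\frac{3\sqrt3}{16}|a|^{-1/2}$. Thus any short memory suffices for the approximation, and the leading constant in the exponent grows like the inverse square root of its length.

\end{document}
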